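# Finite-rank $K$- and $\tau$-symmetries of the potential BKP and CKP hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Ji and Lou observed that the $K$- and $\tau$-symmetries of the potential BKP and CKP equations span finite-dimensional spaces on multisoliton solutions. We determine all formal solutions of the two hierarchies on which the $\tau$-symmetries do so. For BKP they are exactly the solutions with a hyperelliptic, possibly singular, spectral curve, and the $K$-symmetries then have finite rank as well. For CKP there is exactly one further class, built from $2\times2$ linear systems with rational coefficients. It contains solutions of every positive $\tau$-rank on which the $K$-symmetries remain independent. We also prove that the linear relations among the $K$-symmetries of a generic $n$-soliton solution characterize that solution. On multisolitons we establish the restriction formulas at all orders, for arbitrary resonant couplings, and find the exact ranks without a determinant hypothesis.

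## 1. Introduction

The BKP and CKP hierarchies are the orthogonal and symplectic reductions of the Kadomtsev–Petviashvili (KP) hierarchy [1, 2]. Each carries a commuting sequence of $K$-symmetries and a Virasoro sequence of coordinate-dependent $\tau$-symmetries [3–5]. Evaluated on a fixed solution, either sequence spans a space of functions. We call its dimension the *$K$-rank* or the *$\tau$-rank* of the solution. For which solutions are these ranks finite?

Multisolitons are the basic examples. Their tangent spaces in $1+1$ dimensions were studied by Fuchssteiner and Oevel [6]. Lou [7] interpreted the restricted symmetries as translations of wave parameters and proposed recovering multi-wave solutions from the resulting constraints. Hao, Ji and Lou treated KP and modified KP in [8], and potential BKP and CKP in [9].

In [9] the restrictions are computed at low orders and the general coefficients are inferred from the pattern. Cramer's rule then expresses the higher symmetries through lower ones, provided that a determinant is nonzero. The converse problem is not considered there. For commuting flows alone, finite rank is classically tied to algebraic curves [10, 11]. We know of no corresponding classification for the $\tau$-symmetries of BKP or CKP.

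In this work we obtain three results.

1. **Classification (Theorems 6 and 7).** A BKP solution has finite $\tau$-rank if and only if it is hyperelliptic. A CKP solution has finite $\tau$-rank if and only if it is hyperelliptic or comes from a rational $2\times2$ linear system. In both hierarchies, the two ranks are simultaneously finite exactly in the hyperelliptic case.
2. **Characterization of solitons (Theorem 5).** A solution with nonconstant $w_x$ that obeys the $K$-relations of a generic $n$-soliton is such a soliton, up to amplitudes and an additive constant.
3. **Exact restriction (Theorem 1).** For a multisoliton with $N$ spectral points and arbitrary couplings, the ranks are $N-\nu$ and $2N-\nu$. Here $\nu$ counts the bipartite components of the coupling graph. The restriction formulas of [9] follow at all orders.

In the first two results, a linear relation means an identity in all times of the hierarchy. The third holds already for functions of $(x,y,t)$.

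Section 2 develops the framework common to both hierarchies. Sections 3 and 4 treat BKP and CKP, and Section 5 relates the results to earlier work.

## 2. Restricted Symmetries and Their Linear Relations

### 2.1 Wave Functions and Symmetry Hierarchies

Put $\epsilon=1$ for BKP and $\epsilon=0$ for CKP. Let $V=\mathbb C((z^{-1}))$, $s=z^2$ and $\vartheta=z\partial_z$. Degree and parity in $V$ refer to $z$, and $\operatorname{Res}$ is the coefficient of $z^{-1}$. Define
$$\langle u,v\rangle=\operatorname{Res}\,z^{-\epsilon}u(z)v(-z).$$
The times are $\mathbf t=(t_1,t_3,t_5,\dots)$, with $t_1=x$, $t_3=y$ and $t_5=9t$. Write $\partial_j=\partial/\partial t_j$ and $\xi(z)=\sum_j t_jz^j$. A *solution* is a wave function
$$\psi=\Big(1+\sum_{k\ge1}\chi_kz^{-k}\Big)e^{\xi(z)},\qquad \chi_k\in\mathbb C[[\mathbf t]],\qquad \langle\psi(\mathbf t),\psi(\mathbf t')\rangle=\epsilon. \tag{1}$$
Its potential is $w=-\chi_1$. We use the following standard facts [1, 2, 12–14].

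- The Taylor coefficients of $\psi$ span a subspace $W\subset V$ complementary to $z^{-1}\mathbb C[[z^{-1}]]$. The degrees occurring in $W$ are therefore $0,1,2,\dots$. Every such complement determines a unique $\psi$. The identity in (1) holds exactly when $\langle\,,\rangle$ has rank $\epsilon$ on $W$, and then $W^\perp\subset W$.
- With $\partial=\partial_x$, the operator $S=1+\sum\chi_k\partial^{-k}$ satisfies $S^*=\partial^\epsilon S^{-1}\partial^{-\epsilon}$. Put $\Gamma=\sum_j jt_j\partial^{j-1}$, $L=S\partial S^{-1}$, $M=S\Gamma S^{-1}$ and $B_j=(L^j)_+$. Then $L\psi=z\psi$, $M\psi=\partial_z\psi$, $\partial_jL=[B_j,L]$ and $\partial_jM=[B_j,M]$.
- The adjoint wave function $\psi^*$ is $\psi(\mathbf t,-z)$ for CKP and $-z^{-1}\psi_x(\mathbf t,-z)$ for BKP. One has $\operatorname{Res}u\psi^*=0$ for $u\in W$, and $\psi\psi^*=1+w_xz^{-2}+\cdots$.

For $D=v(z)\partial_z+h(z)$ put $\hat D=Mv(L)+h(L)$, so that $\hat D\psi=D\psi$. The Orlov–Schulman flow $\delta S=-\hat D_-S$ changes $w$ by
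$$\sigma[D]=\operatorname{res}\hat D=\operatorname{Res}\,(D\psi)\psi^*.$$
For an odd polynomial $g$ and for $f\in\mathbb C[s]$, define
$$K[g]=\sigma[g],\qquad T[f]=\sigma[D_f],\qquad D_f=f\vartheta+\tfrac12(\vartheta f)+\tfrac{1-\epsilon}{2}f.$$
Writing $D_f+g=v\partial_z+h$, we have
$$v(-z)=-v(z),\qquad h(z)+h(-z)=v'(z)-\epsilon\,v(z)/z. \tag{2}$$
The commutators are
$$[D_f,g]=f\vartheta g,\qquad [D_{f_1},D_{f_2}]=D_{\{f_1,f_2\}},\qquad \{f_1,f_2\}=f_1\vartheta f_2-f_2\vartheta f_1. \tag{3}$$
In the normalization of [9], the two hierarchies of symmetries are
$$K_i=3^{i-1}K[z^{2i-1}]=3^{i-1}\partial_{2i-1}w\quad(i\ge1),\qquad \tau_{m+3}=3^{m+1-\epsilon}\,T[s^m]\quad(m\ge0). \tag{4}$$
We take (4) as the definition. It fixes the integration constants in the nonlocal terms of [9].

The comparison with [9], made in Sections 3.1 and 4.1, uses the Adler–Shiota–van Moerbeke formula [4, 15]:
$$w=2^\epsilon F_1,\qquad T[s^m]=2^\epsilon\partial_x\Big[\sum_{j\ \mathrm{odd}}jt_jF_{j+2m}+2^{\epsilon-1}\sum_{a+b=2m}(F_{ab}+F_aF_b)\Big]. \tag{5}$$
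Subscripts denote time derivatives. For BKP, $e^F$ is the BKP tau function and $a,b$ are odd. For CKP, $e^F$ is the KP tau function, which is even in the even times, and these are set to zero after differentiation.

### 2.2 Multisoliton Solutions and Tangent Symmetries

Fix nonzero numbers $\zeta_1,\dots,\zeta_N$ with distinct squares, and an $N\times N$ matrix $C$. Let $W(\zeta,C)$ consist of the rational functions $u$ whose only finite poles are at most simple poles at the $-\zeta_a$, with
$$\operatorname*{Res}_{z=-\zeta_a}z^{-\epsilon}u(z)=-\sum_bC_{ab}\,u(\zeta_b). \tag{6}$$
Summing residues gives
$$\langle u,v\rangle=\epsilon\,u(0)v(0)+\sum_{a,b}\big((-1)^\epsilon C_{ab}-C_{ba}\big)u(\zeta_a)v(\zeta_b). \tag{7}$$
The values $u(0),u(\zeta_a)$ can be prescribed freely. Hence the form has rank $\epsilon$ exactly when $C^T=(-1)^\epsilon C$, which we now assume.

For $\psi=\big(1+\sum_a r_a/(z+\zeta_a)\big)e^{\xi}$, condition (6) reads $(I+EG)r=-E(1,\dots,1)^T$, where
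$$E_{ab}=(-\zeta_a)^\epsilon C_{ab}\,e^{\xi(\zeta_a)+\xi(\zeta_b)},\qquad G_{ab}=\frac1{\zeta_a+\zeta_b}.$$
This gives the known multisoliton solutions (compare [2, 16])
$$w=-\sum_a r_a=\partial_x\ln\det(I+EG). \tag{8}$$

The *coupling graph* has an edge $e=\{a,b\}$ whenever $C_{ab}\ne0$. Loops are allowed for CKP. We discard isolated vertices and let $\nu$ be the number of bipartite components. The tangent symmetries are $\sigma_a=\partial w/\partial\zeta_a$ and $\sigma_e=C_e\,\partial w/\partial C_e$.

The ordinary *$n$-soliton solution* $w_n$ has $\zeta=(p_1,q_1,\dots,p_n,q_n)$ and only the edges $\{p_j,q_j\}$, with amplitudes $c_j$.

**Theorem 1.** *(a) On the solution (8),*
$$T[f]+K[g]=\sum_a\zeta_af(\zeta_a^2)\,\sigma_a+\sum_{e=\{a,b\}}(\beta_a+\beta_b)\,\sigma_e, \tag{9}$$
*where $\beta_a=g(\zeta_a)+\zeta_a^2f'(\zeta_a^2)+\frac{1-\epsilon}2f(\zeta_a^2)$.*

*(b) Suppose that $\operatorname{Re}(\zeta_a+\zeta_b)>0$ on every edge. Then the tangent symmetries are linearly independent, already as functions of $(x,y)$. The $K$-rank is $N-\nu$ and the $\tau$-rank is $2N-\nu$.*

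*Proof.* (a) Both sides are meromorphic in the parameters and in any finite set of times. We may therefore assume that the determinant in (8) is nonzero at $\mathbf t=0$.

Let $X$ be the vector field in the parameters on the right of (9), and let $D=D_f+g=v\partial_z+h$. Then $X\zeta_a=v(\zeta_a)$ and $\beta_a=h(\zeta_a)$. Let $\varrho_a$ be the residue of $\psi$ at $-\zeta_a$, and put $\psi_b=\psi|_{z=\zeta_b}$.

In $\tilde\psi=X\psi+D\psi$ the double poles cancel, because $v$ is odd. Moreover,
$$\operatorname*{Res}_{z=-\zeta_a}\tilde\psi=X\varrho_a+\big(h(-\zeta_a)-v'(\zeta_a)\big)\varrho_a,\qquad \tilde\psi(\zeta_b)=X(\psi_b)+\beta_b\psi_b.$$
Applying $X$ to $\varrho_a=-(-\zeta_a)^\epsilon\sum_bC_{ab}\psi_b$ gives
$$X\varrho_a-\big(\epsilon\,v(\zeta_a)/\zeta_a+\beta_a\big)\varrho_a=-(-\zeta_a)^\epsilon\sum_bC_{ab}\tilde\psi(\zeta_b).$$
By (2), the left side is the residue of $\tilde\psi$. So $\tilde\psi$ satisfies (6), and $\operatorname{Res}\tilde\psi\psi^*=0$. Since $\operatorname{Res}(X\psi)\psi^*=X\chi_1=-Xw$, we obtain $\sigma[D]=Xw$.

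(b) For $e=\{a,b\}$ put $k_e=\zeta_a+\zeta_b$, $l_e=\zeta_a^3+\zeta_b^3$ and $Z_e=C_ee^{k_ex+l_ey}$. The pair $(k_e,l_e)$ determines $e$. Set the higher times to zero. As $x\to-\infty$, (8) is a convergent power series in the $Z_e$. The coefficient of each monomial involves only the $\zeta_a$ on its own edges. The coefficient of $Z_e$ itself is $\pm(\zeta_a-\zeta_b)$ for BKP and $1$ or $2$ for CKP, so it is nonzero.

Let $X\neq0$ be a tangent vector. Call $e=\{a,b\}$ *active* if one of $X\zeta_a$, $X\zeta_b$, $XC_e$ is nonzero, and let $\kappa$ be the least value of $\operatorname{Re}k_e$ on active edges. Monomials without an active edge are killed by $X$. Therefore
$$Xw=\sum_{e\ \mathrm{active},\ \operatorname{Re}k_e=\kappa}\ell_e(x,y)\,Z_e+o(e^{\kappa x}),$$
with $\ell_e$ affine.

Each $\ell_e$ is nonzero. Its linear part is a nonzero multiple of $(Xk_e)x+(Xl_e)y$, which vanishes only if $X\zeta_a=X\zeta_b=0$. In that case $\ell_e$ is a nonzero multiple of $XC_e$. Distinct exponentials are independent over polynomials, so $Xw\ne0$.

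By interpolation, the numbers $g(\zeta_a)$, $f(\zeta_a^2)$ and $f'(\zeta_a^2)$ are arbitrary. The kernel of $\beta\mapsto(\beta_a+\beta_b)_e$ has one dimension for each bipartite component. The two ranks follow. ∎

Put $P(s)=\prod_a(s-\zeta_a^2)$. Formula (9) gives the reduction rules
$$K[zf]=K[z\,(f\bmod P)],\qquad T[f]=T[f\bmod P^2], \tag{10}$$
which need no nondegeneracy assumption.

### 2.3 Solutions of Finite Rank

Now let $\psi$ be any solution, and put $A=\{a\in V: aW\subset W\}$. This algebra has no elements of negative degree.

**Lemma 2.** *(a) If $DW\subset W$, then $\sigma[D]=0$.*

*(b) If $T[f]+K[g]=0$, then $D_f+g+c$ preserves $W$ for some odd series $c=O(z^{-3})$.*

*Proof.* Part (a) holds because $\psi^*$ annihilates $W$.

For (b), let $D=D_f+g$ and $Y=\hat D_-$. From $\Gamma^*=\Gamma$, $[\partial,\Gamma]=1$ and (2) we get $\hat D^*=-\partial^\epsilon\hat D\partial^{-\epsilon}$. The operator $Y$ has the same symmetry. This is clear for $\epsilon=0$. For $\epsilon=1$, the operator $\hat D\partial^{-1}$ is self-adjoint and so has zero residue. Its negative part is then $Y\partial^{-1}$, which is also self-adjoint. A nonzero operator with this symmetry has odd order.

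We have $\partial_jY=[B_j,Y]_-$ and $\operatorname{res}Y=0$. Suppose inductively that, for some odd $k\ge3$,
$$Y=\sum_{3\le i<k,\ i\ \mathrm{odd}}c_iL^{-i}+Y',\qquad \partial_xc_i=0,\qquad Y'=c_k\partial^{-k}+\cdots.$$
Since $\operatorname{res}[B_k,L^{-i}]=\partial_k\operatorname{res}L^{-i}=0$ for $i\ge3$,
$$0=\partial_k\operatorname{res}Y=\operatorname{res}[B_k,Y']=k\,\partial_xc_k.$$
Thus $Y'-c_kL^{-k}$ has the same symmetry, and its order is at most $-k-2$. By induction, $Y=\sum_ic_iL^{-i}$ with all $c_i$ independent of $x$.

The equation $\partial_jY=[B_j,Y]_-$ now gives $\partial_jc_i=0$ for all $j$. With $c=-\sum c_iz^{-i}$ we obtain $(D+c)\psi=\hat D_+\psi$, whose Taylor coefficients lie in $W$. ∎

Call $W$ *commensurable* with a $\mathbb C[s]$-module $\Lambda\subset V$ if $Q\Lambda\subset W\subset Q^{-1}\Lambda$ for some nonzero $Q\in\mathbb C[s]$. Two classes of solutions will appear.

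- **(H) Hyperelliptic type.** $W$ is commensurable with $\mathbb C[s]\phi+\mathbb C[s]\sqrt R\,\phi$, where $\phi\in V$ and $R$ is a polynomial in $s$ of odd degree.
- **(D) Differential type.** $W$ is commensurable with $\mathbb C[s]\phi_0+\mathbb C[s]\phi_1$, where $\Phi=(\phi_0,\phi_1)^T\in V^2$ solves $d\Phi/ds=U(s)\Phi$ for a rational $2\times2$ matrix $U$.

In case (H) the spectral curve is birational to $\eta^2=R(s)$. Multisolitons correspond to $R=s$.

**Lemma 3.**

*(a) If $\mathcal N\subset\mathbb C[s]$ has finite codimension, then the span $\mathcal N^2$ of its pairwise products contains a nonzero ideal.*

*(b) Suppose that $A$ contains a nonzero ideal of $\mathbb C[s]$, and that $u,v\in W$ have degrees of opposite parity. Then $W$ is commensurable with $\Lambda=\mathbb C[s]u+\mathbb C[s]v$.*

*(c) If $\eta\,\mathbb C[s]\subset A$ for some odd $\eta\ne0$, then (H) holds.*

*Proof.* (a) The space $\mathcal N^2$ has finite codimension. Multiplication therefore maps $\mathcal N$ into the finite-dimensional space $\operatorname{Hom}(\mathbb C[s]/\mathcal N,\mathbb C[s]/\mathcal N^2)$. Any nonzero element of the kernel generates a suitable ideal.

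(b) Let $Q_0\mathbb C[s]\subset A$ with $Q_0$ nonconstant. The subspace $Q_0\Lambda\subset W$ contains elements of all large degrees, so $W/Q_0\Lambda$ is finite-dimensional. This quotient is annihilated by a nonzero polynomial $Q_1$ in $Q_0$. Take $Q=Q_0Q_1$.

(c) The even series $e$ with $e\,\mathbb C[s]\subset A$ form a $\mathbb C[s]$-module. It is closed under products and has no elements of negative degree. By division with remainder, it is generated by an element $e_0$ of least degree. Since $e_0^2\in e_0\mathbb C[s]$, this generator is a polynomial. Hence $R=\eta^2$ is a polynomial, of odd degree in $s$, and $R\,\mathbb C[s]\subset A$. Apply (b) to $\phi$ and $\eta\phi$ for any nonzero $\phi\in W$. ∎

**Proposition 4.** *(a) In case (H) both ranks are finite. In case (D) the $\tau$-rank is finite.*

*(b) Let the $\tau$-rank be finite. If $A$ has a nonzero odd element, then (H) holds. Otherwise (D) holds, and $T[f]=0$ implies $D_fW\subset W$.*

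*Proof.* (a) In case (H), $A$ contains $Q^2\mathbb C[s]$ and $Q^2\sqrt R\,\mathbb C[s]$, so it has elements of all large degrees. The map $a\mapsto\sigma[a]$ vanishes on $A$ and on series of degree at most $-2$. Its image $\sigma[V]$ is thus finite-dimensional, and it contains every $K[g]$.

The operator $\nabla=\vartheta-(\vartheta\phi)/\phi$ satisfies $R\nabla\Lambda\subset\Lambda$, where $\Lambda$ is the module in (H). Hence $f\nabla$ preserves $W$ for $f\in Q^3R\,\mathbb C[s]$. For these $f$ we get $T[f]=\sigma[D_f-f\nabla]\in\sigma[V]$. They form a subspace of finite codimension, so the $\tau$-rank is finite.

In case (D), let $R_1$ be a common denominator of $U$. Then $f\vartheta$, $f$ and $\vartheta f$ all preserve $W$ for $f\in Q^3R_1\mathbb C[s]$. So $T[f]=0$ on this ideal.

(b) The space $\mathcal N=\{f:T[f]=0\}$ has finite codimension. For $f\in\mathcal N$, Lemma 2 gives an odd $c_f=O(z^{-3})$ such that $D_f+c_f$ preserves $W$. Taking commutators with multiplication operators yields
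$$\mathcal N\,\vartheta a\subset A\qquad(a\in A). \tag{11}$$
If $a\in A$ is odd and nonzero, then $a(\vartheta a)^2\mathcal N^2\subset A$. Lemma 3(a) and (c) then give (H).

Suppose instead that $A$ has no nonzero odd element. We claim that every $c_f$ vanishes. Assume $c_{f_0}\ne0$. The $f\in\mathcal N$ with $\{f,f_0\}\in\mathcal N$ form a subspace of finite codimension, so they have unbounded degree. For such $f$, (3) shows that $A$ contains the odd series
$$[D_f+c_f,\,D_{f_0}+c_{f_0}]-D_{\{f,f_0\}}-c_{\{f,f_0\}}=f\vartheta c_{f_0}-f_0\vartheta c_f-c_{\{f,f_0\}}.$$
The last two terms have bounded degree, while the degree of the first is unbounded. So this series is nonzero for some $f$, a contradiction. Hence $D_fW\subset W$ for all $f\in\mathcal N$.

Next we use the identity
$$\sum_{\mathrm{cyclic}}D_{f_1}[D_{f_2},D_{f_3}]=\tfrac14\det\big(\vartheta^{\,i-1}f_j\big)_{i,j=1}^3, \tag{12}$$
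of a kind familiar from tensor density modules [17]. It suffices to check it for $\epsilon=1$, since the CKP operators are the conjugates of the BKP operators by $z^{1/2}$. Take $f_1,f_2,f_3=z^a,z^b,z^c$ and put $d=a+b+c$. The left side is
$$z^d\sum_{\mathrm{cyclic}}(c-b)\Big(\vartheta+d-\frac a2\Big)\Big(\vartheta+\frac{d-a}2\Big)=\frac{z^d}4\sum_{\mathrm{cyclic}}a^2(c-b),$$
which equals the right side.

Choose $f_1,f_2,f_3\in\mathcal N$ of distinct degrees. Then (12) gives a nonconstant polynomial $e\in A\cap\mathbb C[s]$. By (11), $(\vartheta e)^2\mathcal N^2\subset A$, so $A$ contains a nonzero ideal $Q_0\mathbb C[s]$.

For a nonzero $f\in\mathcal N$, the operator $Q_0f\vartheta$ differs from $Q_0D_f$ by an element of this ideal. It therefore preserves $W$. Take $\phi_0,\phi_1\in W$ of degrees $0$ and $1$. By Lemma 3(b), $W$ is commensurable with $\Lambda=\mathbb C[s]\phi_0+\mathbb C[s]\phi_1$. Then $Q_0f\vartheta\phi_i\in Q^{-1}\Lambda$, which is (D). ∎

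### 2.4 Recovering the Solitons from Their Relations

Fix nonzero $p_1,q_1,\dots,p_n,q_n$ with pairwise distinct squares. Let $\mathcal G$ be the space of odd polynomials $g$ with $g(p_j)+g(q_j)=0$ for all $j$. By (9), $K[g]=0$ on $w_n$ for every $g\in\mathcal G$.

**Theorem 5.** *Let $\psi$ be a BKP or CKP solution such that $w_x$ is nonconstant and $K[g]=0$ for all $g\in\mathcal G$. Then $w=w_n+\mathrm{const}$, with the given $p_j,q_j$ and with some amplitudes $c_j$, possibly zero.*

*Proof.* Put $P=\prod_j(s-p_j^2)(s-q_j^2)$, so that $zP\,\mathbb C[s]\subset\mathcal G$.

*Step 1: $\mathcal G\subset A$.* By Lemma 2, $g+c_g\in A$ for some odd $c_g=O(z^{-3})$. Let $A_1$ be the algebra generated by these elements, and $\mathbb F\subset V$ its field of fractions.

The algebra $A_1$ has elements of all large degrees and none of negative degree. By the usual construction [10, 12], $\mathbb F$ is the function field of a compact Riemann surface $\Sigma$. The elements of $A_1$ have poles only at one point $\infty$, where $z^{-1}$ is a formal local coordinate. The substitution $z\mapsto-z$ induces an involution of $\Sigma$.

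Let $\Omega$ be the space of even $\omega\in V$ with $\operatorname{Res}a\omega=0$ for all $a\in A_1$. It has two properties.

- The ratio of two nonzero elements of $\Omega$ lies in $\mathbb F$. Indeed, $\Omega$ is a module over the even part of $A_1$, and its degrees are bounded below. Each nonzero cyclic submodule thus has finite codimension, and any two of them intersect nontrivially.
- If $\omega\in\Omega$ has degree at most $0$, then $P\omega\in\mathbb C[s]$. Indeed, $\operatorname{Res}c_g\omega=0$, so $\operatorname{Res}g\omega=0$ for all $g\in zP\,\mathbb C[s]$.

By Riemann–Roch and antisymmetrization, $\Sigma$ carries a differential $\omega_0\,dz$ whose only pole is a double pole at $\infty$, with $\omega_0=1+O(z^{-2})$ even. The residue theorem gives $\omega_0\in\Omega$.

By Lemma 2(a), the even part of every Taylor coefficient of $\psi\psi^*$ also lies in $\Omega$. Since $w_x$ is nonconstant, one of these, $\omega_1$, has degree $-2$. Thus $\varphi=\omega_1/\omega_0$ is a nonconstant element of $\mathbb F_0=\mathbb F\cap\mathbb C(z)$. The ratio $\omega_0\,dz/d\varphi$ lies in $\mathbb F_0$ too.

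It follows that $\omega_0\,dz$ is pulled back from the curve with function field $\mathbb F_0$, which is rational by Lüroth's theorem. A pole of order $k$ pulls back to a pole of order $d(k-1)+1$ at each preimage of ramification index $d$. Our differential has a single pole, of order two, so the covering has degree one.

Therefore $\Sigma$ is rational and $\mathbb F\subset\mathbb C(z)$. We can write $\omega_0\,dz=dr$ with $r\in\mathbb C(z)$ and $A_1\subset\mathbb C[r]$. The derivative $r'=\omega_0$ has at most simple poles, because $P(z^2)$ has simple roots. So it has no finite poles, and $r=z+\mathrm{const}$. Hence $A_1\subset\mathbb C[z]$, and every $c_g$ is zero.

*Step 2: the form of $W$.* Choose $g_0\in\mathcal G$ with the numbers $g_0(p_j)^2$ distinct and nonzero. Then $g_0$ takes $2n$ distinct values on the pairs $\{p_j,-q_j\}$ and $\{-p_j,q_j\}$.

Since $g_0/z$ is coprime to $P$, the products of $g_0$ and of $zP$ with $zP\,\mathbb C[s]$ span $sP\,\mathbb C[s]$. Also, some polynomial in $g_0^2$ vanishes at the roots of $P$ but not at $0$. Together these facts give $P\,\mathbb C[z]\subset A$.

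The module $\mathbb C[z]W$ consequently has degrees bounded below. It equals $H\,\mathbb C[z]$ for a monic series $H$, of degree $-d$ say. The quotient $H^{-1}W/P\,\mathbb C[z]\subset\mathbb C^{4n}$ is invariant under multiplication by $g_0$, so it splits over the $2n$ pairs. The polynomials in $H^{-1}W$ have no common zero. Hence, for some set $J$ of pairs,
$$H^{-1}W=\{u\in\mathbb C[z]:\ u(z_1)=\lambda_{z_1z_2}u(z_2)\ \text{ for }\{z_1,z_2\}\in J\},\qquad \lambda_{z_1z_2}\ne0.$$
Counting degrees gives $|J|=d$. Every $\mathbb C[z]$-submodule of $W$ lies in $HQ\,\mathbb C[z]$, where $Q=\prod_J(z-z_1)(z-z_2)$.

*Step 3: the reduction condition.* The module $z^\epsilon H(-z)^{-1}\mathbb C[z]$ is orthogonal to $W$, so it lies in $W$. Thus
$$z^\epsilon=H(z)H(-z)Q(z)Q_1(z)$$
for a polynomial $Q_1$ of degree $\epsilon$. Since $Q(0)\neq0$, parity forces $Q_1=\mathrm{const}\cdot z^\epsilon$, and $Q$ is even. So $J$ consists of both pairs for each $j$ in some index set $J_0$, and $H(z)H(-z)Q=1$.

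Put $\gamma=H\prod_{j\in J_0}(z+p_j)(z+q_j)$. Then $\gamma=1+O(z^{-1})$ and $\gamma(z)\gamma(-z)=1$. Hence $\gamma^{-1}\psi$ is a solution, and its potential differs from $w$ by a constant. Its subspace is $W(\zeta,C)$, where $C$ couples only $p_j$ with $q_j$ for $j\in J_0$. Finally, (7) forces $C^T=(-1)^\epsilon C$. ∎

## 3. Potential BKP Hierarchy: Restricted Symmetries and Finite Rank

### 3.1 The Potential BKP Equation and Its Symmetries

For $\epsilon=1$ the potential solves
$$w_{xt}=5w_{yy}-\big(w_{5x}+15w_xw_{xxx}+15w_x^3-15w_xw_y-5w_{xxy}\big)_x.$$
Set $t_7=t_9=\dots=0$ and $\partial_x^{-1}\partial_jw=2F_j$. Then (4) and (5) give $K_1=w_x$, $K_2=3w_y$, $K_3=w_t$ and
$$\begin{aligned}
\tau_3&=5tK_3+yK_2+xK_1+w,\\
\tau_4&=5tK_4+yK_3+xK_2+3(ww_x+w_{xx}+\partial_x^{-1}w_y),\\
\tau_5&=5tK_5+yK_4+xK_3+\partial_x^{-1}K_3+9(2w_{xy}+ww_y+w_x\partial_x^{-1}w_y).
\end{aligned}$$
These are the generators of [9]. Its recursions $[\tau_4,K_i]=(2i-1)K_{i+1}$ and $[\tau_4,\tau_i]=2(i-4)\tau_{i+1}$ correspond to (3) with $f=s$.

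### 3.2 Restriction of the BKP $K$- and $\tau$-Symmetries

Put
$$k_j=p_j+q_j,\qquad l_j=p_j^3+q_j^3,\qquad e^{\xi_{j0}}=\frac{c_j(q_j-p_j)}{2(q_j+p_j)}.$$
Let $f_n$ be the Hirota sum with phases $\xi(p_j)+\xi(q_j)+\xi_{j0}$ and interaction coefficients
$$\frac{(p_i-p_j)(p_i-q_j)(q_i-p_j)(q_i-q_j)}{(p_i+p_j)(p_i+q_j)(q_i+p_j)(q_i+q_j)}.$$
Its wave function [1] is obtained by multiplying the $j$-th exponential by $\frac{(z-p_j)(z-q_j)}{(z+p_j)(z+q_j)}$. Taking residues shows that it satisfies (6). Thus $w_n=2(\ln f_n)_x$ is the soliton of [9], and the characteristic roots found there are $3p_j^2$ and $3q_j^2$.

Write $\kappa_{i,j}=3^{i-1}(p_j^{2i-1}+q_j^{2i-1})$. In the coordinates $(k_j,l_j,\xi_{j0})$, formula (9) becomes
$$K_i=\sum_j\kappa_{i,j}\,\sigma_{\xi_{j0}},\qquad \tau_{m+3}=\sum_j\big(\kappa_{m+1,j}\,\sigma_{k_j}+\kappa_{m+2,j}\,\sigma_{l_j}+\gamma_{m,j}\,\sigma_{\xi_{j0}}\big), \tag{13}$$
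$$\gamma_{m,j}=3^m\Big[m(p_j^{2m}+q_j^{2m})+\frac{p_j^{2m+1}-q_j^{2m+1}}{p_j-q_j}-\frac{p_j^{2m+1}+q_j^{2m+1}}{p_j+q_j}\Big].$$
This proves the coefficient formulas of [9] at every order. Here $\nu=n$, so the ranks are exactly $n$ and $3n$ when all $\operatorname{Re}k_j>0$.

The determinant $\Delta_n^\tau$ of the coefficients of $\tau_3,\dots,\tau_{3n+2}$ can also be evaluated. Replace $1,s,\dots,s^{3n-1}$ by $1,\dots,s^{2n-1},P,\dots,s^{n-1}P$. The matrix of (9) becomes block triangular with a Vandermonde block. The change to $(k_j,l_j,\xi_{j0})$ contributes the Jacobians $3(q_j^2-p_j^2)$. Therefore
$$\Delta_n^\tau=\pm3^{n(9n-1)/2}\prod_jp_jq_j(p_j^2-q_j^2)\prod_{a<b}(\zeta_a^2-\zeta_b^2)\ \det\big[p_j^{2i}P'(p_j^2)+q_j^{2i}P'(q_j^2)\big]_{i,j=1}^n. \tag{14}$$
At $q_1=\dots=q_n=0$ the last factor is a nonzero multiple of a Vandermonde determinant. So the hypothesis $\Delta_n^\tau\ne0$ of [9] holds generically for every $n$. For $n=1$, (14) gives $81pq(p^2-q^2)^4=3k(k^3-l)(k^3-4l)^2$, the value found in [9].

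The determinants of [9] can vanish without a drop in rank. For two parallel solitons, for example, $K_1$ and $K_2$ are proportional while the $K$-rank is still $2$. The rules (10) remain valid there.

### 3.3 Classification of the BKP Solutions of Finite Rank

**Theorem 6.** *For a BKP solution the following are equivalent:*

1. *the $\tau$-rank is finite;*
2. *the $K$-rank and the $\tau$-rank are both finite;*
3. *the solution is of type (H).*

*Proof.* By Proposition 4 it suffices to show that (D) implies (H). In case (D), $A$ contains a nonzero ideal $\mathcal I\subset\mathbb C[s]$. The span $\mathcal IW$ is a $\mathbb C[s]$-module of finite codimension in $W$.

On $W$ we have $\langle u,v\rangle=\lambda(u)\lambda(v)$ for a linear functional $\lambda$. Put $\Lambda=\mathcal IW\cap\ker\lambda$. For $u,v\in\mathcal IW$, the identity $\langle su,v\rangle=\langle u,sv\rangle$ reads $\lambda(su)\lambda(v)=\lambda(u)\lambda(sv)$. Hence $\Lambda$ is also a $\mathbb C[s]$-module of finite codimension in $W$.

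Define
$$(u|e)=u(z)e(-z)+u(-z)e(z).$$
For $u\in\Lambda$ and $e\in W$ we have $\langle s^ku,e\rangle=0$ for all $k\ge0$. This forces $(u|e)\in\mathbb C[s]$.

Choose $u,v\in\Lambda$ with degrees of opposite parity, and set $\eta=u(z)v(-z)-u(-z)v(z)$. This series is odd, and its leading term is nonzero. For every $e\in W$,
$$\eta\,e=(v|e)\,u-(u|e)\,v\in\Lambda.$$
Thus $\eta\,\mathbb C[s]\subset A$, and Lemma 3(c) gives (H). ∎

### 3.4 Illustrative Example: Curves of Every Genus

Let $d\ge1$, $R=s^{2d+1}-1$ and $\phi=(s/R)^{1/2}=s^{-d}+\cdots$. Put
$$W=z\,\mathbb C[s]+\phi\,\big(\operatorname{span}\{s^d,\dots,s^{2d}\}+R\,\mathbb C[s]\big).$$
Every nonnegative degree occurs once in this spanning set. The summand $z\,\mathbb C[s]$ is orthogonal to $W$. The pairing $\langle\phi u,\phi v\rangle$ is the coefficient of $s^{-1}$ in $uv/R$, which on the spanning set is nonzero only for $u=v=s^d$. So the form has rank one, and $W$ defines a BKP solution.

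Since $\sqrt R\,\phi=z$, this solution is of type (H), and both ranks are finite. It is not a multisoliton, because $A$ contains the irrational function $\sqrt R$. Its spectral curve has geometric genus $d$.

## 4. Potential CKP Hierarchy: Restricted Symmetries and Finite Rank

### 4.1 The Potential CKP Equation and Its Symmetries

For $\epsilon=0$ the potential solves
$$w_{xt}=5w_{yy}-\big(w_{5x}+15w_xw_{xxx}+15w_x^3+\tfrac{45}4w_{xx}^2-15w_xw_y-5w_{xxy}\big)_x.$$
Use (4), (5) and the KP equation $3F_{22}=4F_{13}-F_{1111}-6F_{11}^2$. With the higher times set to zero,
$$\begin{aligned}
\tau_3&=15tK_3+3yK_2+3xK_1+3w,\\
\tau_4&=15tK_4+3yK_3+3xK_2+9\big(ww_x+\tfrac12w_{xx}+\partial_x^{-1}w_y\big),\\
\tau_5&=15tK_5+3yK_4+3xK_3+3\partial_x^{-1}K_3+27(ww_y+w_x\partial_x^{-1}w_y)+45w_{xy}-\tfrac92w_{4x}-54w_xw_{xx}.
\end{aligned}$$
These again agree with [9], and (3) gives the recursions used there.

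### 4.2 Restriction of the CKP $K$- and $\tau$-Symmetries

By Cauchy's determinant formula, the CKP solitons of [9] are the solutions (8) with $C$ diagonal, $\zeta_j=k_j/2$ and $C_{jj}=k_je^{\xi_{j0}}$. Formula (9) gives, at every order,
$$K_i=\Big(\frac34\Big)^{i-1}\sum_jk_j^{2i-1}\sigma_{\xi_{j0}},\qquad \tau_{m+3}=\Big(\frac34\Big)^m\sum_j\big(3k_j^{2m+1}\sigma_{k_j}+6m\,k_j^{2m}\sigma_{\xi_{j0}}\big).$$
The graph consists of $n$ loops. Hence $\nu=0$, and for $\operatorname{Re}k_j>0$ the ranks are $n$ and $2n$. Every graph on these vertices without a bipartite component has the same relations. So for $n\ge2$ this special family is not characterized by its relations, in contrast to Theorem 5.

The count $2n$ reflects the choice of diagonal $C$. CKP solitons do admit independent transverse parameters. Define $k_j,l_j$ as in Section 3.2 and put $e^{\xi_{j0}}=2c_j/k_j$. For $n=1$, with $\xi_1=\xi(p)+\xi(q)+\xi_{10}$, formula (8) reads
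$$w_1=\partial_x\ln\Big(1+e^{\xi_1}+\frac{k^3-4l}{16(k^3-l)}\,e^{2\xi_1}\Big).$$
The soliton of [9] is the limiting case $l=k^3/4$.

On the full family $w_n$ the ranks are $n$ and $3n$, just as for BKP. The formula for $K_i$ in (13) is unchanged. The formula for $\tau_{m+3}$ holds with an overall factor $3$ and with
$$\gamma_{m,j}=3^m\Big[\big(m+\tfrac12\big)(p_j^{2m}+q_j^{2m})-\frac{p_j^{2m+1}+q_j^{2m+1}}{p_j+q_j}\Big].$$

### 4.3 Classification of the CKP Solutions of Finite Rank

**Theorem 7.** *For CKP solutions the following hold.*

1. *The $\tau$-rank is finite if and only if the solution is of type (H) or (D).*
2. *Both ranks are finite if and only if the solution is of type (H).*
3. *For every $r\ge1$ there is a solution of $\tau$-rank exactly $r$ on which $K_1,K_2,\dots$ are linearly independent.*

*Proof.* The first statement is Proposition 4. Any nontrivial relation among the $K_i$ puts a nonzero odd element in $A$, by Lemma 2(b). Proposition 4 then gives the second statement.

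For the third, let $P\in\mathbb C[s]$ have degree $r$ and simple nonzero roots. The equation $\vartheta\alpha-\alpha=1/P$ has a unique solution $\alpha\in s^{-1}\mathbb C[[s^{-1}]]$. This solution is not rational. Otherwise it would have a pole at a root of $P$, and $\vartheta\alpha$ would have a multiple pole there. Put
$$W=\mathbb C[s]+\mathbb C[s]\,(z+\alpha).$$
For the generators $u,v\in\{1,z+\alpha\}$, the odd part of $u(z)v(-z)$ is $0$ or $\pm z$. So the form vanishes on $W$, and $W$ defines a CKP solution. It is of type (D), since $\vartheta(z+\alpha)=(z+\alpha)+1/P$.

An odd element of $A$ lies in $W$, because $1\in W$. It therefore equals $Q_0+Q_1(z+\alpha)$ with $Q_0+Q_1\alpha=0$. As $\alpha$ is irrational, this element is zero. By Lemma 2(b), the $K_i$ are independent.

By Proposition 4(b) and Lemma 2(a), $T[f]=0$ if and only if $D_fW\subset W$. Since $\mathbb C[s]\subset A$, this is equivalent to $f/P\in W$. The even elements of $W$ are polynomials, so the condition says that $P$ divides $f$. The $\tau$-rank is therefore $r$. ∎

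### 4.4 Comparison with BKP

In both hierarchies, a solution of finite $\tau$-rank spans a two-dimensional space over $\mathbb C(s)$. For BKP this plane carries the symmetric form $(u|e)$. The rotation generator of that form is multiplication by the hyperelliptic function $\eta$, which forces a $K$-relation. For CKP the corresponding form is alternating, and it singles out no such operator. Thus the two reductions have the same ranks on their general $n$-soliton manifolds, and they differ through the extra class of CKP solutions in Theorem 7.

## 5. Conclusion

### 5.1 Main Results

Theorems 6 and 7 determine all solutions of the BKP and CKP hierarchies on which the $\tau$-symmetries have finite rank. Theorem 5 singles out the $n$-soliton solutions by their $K$-relations alone. Theorem 1 proves the restriction formulas of [9] at all orders, extends them to resonant solutions, and gives the exact ranks.

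### 5.2 Connection to Previous Results

The notion of restricted symmetry and the low-order coefficients come from [7–9]. Theorem 5 carries out, for these two hierarchies, the proposal of [7] to recover solitons from symmetry constraints.

That Virasoro flows move spectral data is classical [3, 18], and Theorem 1(a) is an explicit instance. Translating constraints into operators that preserve $W$ follows Kac and Schwarz [19]. For KdV, stationary solutions of nonautonomous symmetries and their isomonodromic Lax pairs are studied in [20, 21], and class (D) is of the same nature. The new points here are that (H) and (D) exhaust all possibilities, that (D) reduces to (H) for BKP, and that the $K$-relations determine the soliton.

### 5.3 Future Directions

The converse theorems use relations that hold in all times of the hierarchy. We have not classified the solutions whose relations hold only as functions of $(x,y,t)$. It would also be useful to express the exact ranks in classes (H) and (D) through the singularities of the curve or of the linear system.

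## References

1. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV, Physica D 4 (1982) 343–365.
2. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, KP hierarchies of orthogonal and symplectic type, J. Phys. Soc. Japan 50 (1981) 3813–3818.
3. A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986) 171–179.
4. J. van de Leur, The Adler–Shiota–van Moerbeke formula for the BKP hierarchy, J. Math. Phys. 36 (1995) 4940–4951.
5. L. Chang, C.-Z. Wu, Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, Nonlinearity 26 (2013) 2577–2596.
6. B. Fuchssteiner, G. Oevel, Geometry and action-angle variables of multi soliton systems, Rev. Math. Phys. 1 (1989) 415–479.
7. S. Y. Lou, Progresses on some open problems related to infinitely many symmetries, arXiv:2406.00208.
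8. X. Hao, M. Ji, S. Y. Lou, From infinite symmetries to multi-soliton manifolds: dispersion-driven reduction for the KP and mKP equations, arXiv:2610.29770.
9. X. Hao, M. Ji, S. Y. Lou, Restricted $K$- and $\tau$-symmetries on multisoliton manifolds of the potential BKP and CKP equations, arXiv:2610.34960.
10. M. Mulase, Cohomological structure in soliton equations and Jacobian varieties, J. Differential Geom. 19 (1984) 403–430.
11. T. Shiota, Prym varieties and soliton equations, in: Infinite-Dimensional Lie Algebras and Groups, World Scientific, 1989.
12. G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS 61 (1985) 5–65.
13. A. Zabrodin, Kadomtsev–Petviashvili hierarchies of types B and C, arXiv:2102.12850.
14. L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.
15. M. Adler, T. Shiota, P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Comm. Math. Phys. 171 (1995) 547–588.
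16. A. Dimakis, F. Müller-Hoissen, BKP and CKP revisited: the odd KP system, Inverse Problems 25 (2009) 045001.
17. C. H. Conley, C. Martin, Annihilators of tensor density modules, J. Algebra 312 (2007) 495–526.
18. P. G. Grinevich, A. Yu. Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_J$ and Segal–Wilson $\tau$-function, in: Problems of Modern Quantum Field Theory, Springer, 1989.
19. V. Kac, A. Schwarz, Geometric interpretation of the partition function of 2D gravity, Phys. Lett. B 257 (1991) 329–334.
20. V. E. Adler, Nonautonomous symmetries of the KdV equation and step-like solutions, arXiv:1911.04770.
21. V. E. Adler, M. P. Kolesnikov, Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlevé equations P$_{34}$ and P$_3$, arXiv:2304.11590.
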